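\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tb}{\widetilde\beta}

\title{Exact Inference in Regressions with Interactive Fixed Effects\\ and Other Nonlinear Nuisance Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

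\begin{abstract}
Exact sign-flip tests for a regression coefficient remove the nuisance by linear contrasts. No such contrast exists when the nuisance is, for example, a low-rank matrix. This paper gives a finite-sample theory for every nuisance set closed under scalar multiplication, assuming only that the errors are symmetric in blocks. Intervals of the form ``any fit, plus or minus a suitable seminorm of its residual'' are exact, and they come within a factor $\sqrt2$ of every scale-equivariant exact interval in worst-case radius. With boundedly many blocks, or with a nuisance set that restricts to blocks, the best radius is the minimax estimation error after the worst deletion of about $\log_2(1/\alpha)$ blocks, up to constants and a bounded sumset of the nuisance set. For panels with interactive fixed effects, a closed-form interval built from trimmed eigenvalues is exact under arbitrary serial dependence. It has $\sqrt{NT}$ accuracy for every factor strength and every ratio $N/T$. A second interval is exact under independent symmetric errors for every factor strength, and is asymptotically the efficient Wald interval when the factors are strong.
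\end{abstract}

\section{Introduction}\label{sec:intro}

Additive fixed effects are often too restrictive. Units respond differently to common shocks, or fall into unknown groups, or depend on a few unknown controls out of many. Inference in these models usually rests on an asymptotic approximation that fails when the nuisance is hard to estimate. This paper shows that finite-sample, distribution-free inference remains available and determines what it costs.

Consider the regression
\begin{equation}\label{eq:model}
Y=x\beta+\theta+\varepsilon\in\R^n,\qquad \theta\in\Theta,
\end{equation}
where the errors are symmetric in blocks but otherwise unrestricted. When $\Theta$ is spanned by fixed-effect dummies, \citet{Halkiewicz2026}, specializing the exact $t$-test of \citet{Pouliot2026}, flips the signs of disjointly supported contrasts orthogonal to $\Theta$. He leaves factor models open, and suggests that they may need non-diagonal randomization groups. The obstacle is that rank-one matrices span the whole sample space, so no nonzero contrast is orthogonal to all of them.

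Ordinary sign flips nevertheless suffice. Fit \eqref{eq:model} in any way, measure the residual by a seminorm chosen from the design, and use that number as the margin of error. For suitable seminorms the interval is exact, and little is lost by using this form: every scale-equivariant exact interval is matched within a factor $\sqrt2$ in worst-case radius (Theorem~\ref{thm:complete}). This holds for every design, every block structure, and every $\Theta$ closed under scalar multiplication.

Theorem~\ref{thm:price} compares exact inference with estimation. An exact $95\%$ interval cannot be more accurate, in order of magnitude, than an estimator that must survive the loss of any five blocks. Conversely, if $\beta$ can be estimated after that loss with a somewhat larger nuisance set, then an exact interval attains the same accuracy. The converse holds with boundedly many blocks, and with any number of blocks when the nuisance is a factor structure or is cluster-specific.

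The main application is the $N\times T$ panel with at most $r$ interactive effects. There the interval is explicit: its endpoints are trimmed means of eigenvalues (Theorem~\ref{thm:eigen}). It is valid at every sample size and factor strength, with no moment condition and with arbitrary serial dependence. For high-rank regressors and for staggered adoption, its radius under subgaussian errors has order $(NT)^{-1/2}$. Under independent errors even the constant can be recovered. Theorem~\ref{thm:eff} gives an interval that is always exact and that, with $r$ strong factors, asymptotically equals the Wald interval based on the bias-free leading term of the estimator of \citet{Bai2009}.

\paragraph{What is new.} Intervals from independent symmetric estimates go back to \citet{Hartigan1969}, and the convex-hull version is the HulC of \citet{KBW2024}. Maximizing a randomization $p$-value over the nuisance is a classical route to validity \citep{BergerBoos1994,Dufour2006}, but by itself gives no guarantee on length. The optimality theory of \citet{Donoho1994} concerns convex parameter sets and Gaussian errors. The contributions here are the optimality theory for nonconvex nuisance sets under symmetry alone (Theorems~\ref{thm:complete} and~\ref{thm:price}) and the two panel intervals (Theorems~\ref{thm:eigen} and~\ref{thm:eff}). To our knowledge, the latter are the first finite-sample distribution-free intervals with rate or efficiency guarantees under interactive fixed effects. Section~\ref{sec:disc} gives further comparisons.

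\section{Background on nonlinear identifying variation}\label{sec:back}

The design is fixed. Throughout, $\Theta$ is a \emph{cone}: it is nonempty and closed under multiplication by every real number. Write $\Theta^{(m)}=\Theta+\dots+\Theta$ for its $m$-fold sumset. A linear space of fixed effects is its own sumset. Matrices of rank at most $r$ become matrices of rank at most $mr$, and $s$-sparse combinations of controls become $ms$-sparse combinations. Sums of cones are cones, so observed covariates can be added to any of these.

The observations are partitioned into $G$ blocks. For a set $J$ of blocks, $v_J$ is $v$ with all other blocks set to zero. For $z\in\R^G$, $z\circ v$ multiplies block $g$ of $v$ by $z_g$. Call $\Theta$ \emph{local} if $\theta_J\in\Theta$ for all $\theta\in\Theta$ and all $J$. A product of cluster-specific cones is local. So is a rank constraint, when the blocks are sets of units or sets of periods.

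\begin{assumption}[Block sign invariance]\label{ass:sym}
For every $s\in\{\pm1\}^G$, $s\circ\varepsilon$ has the law of $\varepsilon$. The nuisance $\theta$ is any random element of $\Theta$ and may depend on $\varepsilon$.
\end{assumption}

Independent centrally symmetric blocks satisfy this assumption. Fix $\alpha\in(0,1)$. A nonrandomized, nonempty interval $I(Y)$ is \emph{exact} if $\Pp\{\beta\in I(Y)\}\ge1-\alpha$ whenever Assumption~\ref{ass:sym} holds.

Accuracy must be judged under some control on the errors. Let
\[
\|W\|_\psi=\inf\Big\{\sigma>0:\ \sup_{\|u\|\le1}\E\exp\{(u'W)^2/\sigma^2\}\le2\Big\}
\]
be the subgaussian norm of a random vector. The \emph{radius} $R(I)$ is the least constant such that
\begin{equation}\label{eq:risk}
\E\sup_{b\in I(Y)}|b-\beta|\le R(I)\,\sigma
\end{equation}
for all $\beta$, all $\sigma>0$, all random $\theta\in\Theta$, and all errors with $\|\varepsilon\|_\psi\le\sigma$, symmetric or not. Let $R^*(\Theta)$ be the infimum of $R(I)$ over exact intervals.

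An estimator is a one-point interval with no coverage requirement. For a set $J$ of blocks, take the infimum of $R$ over estimators that use only $Y_J$. Let $M_k(\Theta)$ be the maximum of this infimum over sets $J$ omitting at most $k$ blocks. It is the minimax estimation error after the worst deletion of $k$ blocks.

\begin{definition}[Identifying variation]\label{def:rho}
For $\mathcal S\subseteq\R^n$, let $\rho(\mathcal S)$ be the infimum of $\|W\|_\psi$ over random vectors $W$ taking finitely many values, all in $\mathcal S$. Put $\rho_J(\Theta)=\rho(\{(x+\theta)_J:\theta\in\Theta\})$. Let $\rho_{-k}(\Theta)$ be the minimum of $\rho_J(\Theta)$ over sets $J$ omitting at most $k$ blocks.
\end{definition}

In words, $\rho$ is the lowest noise level at which the treatment, shifted by a random nuisance, can pass for noise. For linear $\Theta$ and no deletion it equals $(V_n/\log2)^{1/2}$, where $V_n$ is the usual residual sum of squares of $x$. The next lemma plays the role of the least-squares projection. Its minimax argument adapts one used by \citet{DGLN2019} in discrepancy theory.

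\begin{lemma}[Duality]\label{lem:dual}
Let the vectors in $\mathcal S$ vanish outside $J$, and let $0<\rho\le\rho(\mathcal S)$. There is a seminorm $\nu$, depending only on $v_J$, with $\nu\ge\rho$ on $\mathcal S$. It can be chosen so that any $p$ seminorms obtained in this way satisfy, for every random vector $\varepsilon$,
\[
\E\max_{i\le p}\nu_i(\varepsilon)^2\le(2+\log_2p)\,\|\varepsilon\|_\psi^2 .
\]
\end{lemma}

\begin{proposition}[Minimax estimation]\label{prop:est}
For every $k\ge0$,
$\;1/\rho_{-k}(\Theta^{(2)})\le M_k(\Theta)\le\sqrt2/\rho_{-k}(\Theta^{(2)})$.
\end{proposition}

These and all later results are proved in Appendix~\ref{app:proofs}.

\section{Exact inference via residual seminorms}\label{sec:general}

Given a seminorm $\nu$, each fit $(b,\vartheta)\in\R\times\Theta$ proposes the interval $b\pm\nu(Y-xb-\vartheta)$. Their intersection is $I_\nu=[\ell_\nu,u_\nu]$, where
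\[
\ell_\nu(Y)=\sup_{b,\vartheta}\{b-\nu(Y-xb-\vartheta)\},\qquad
u_\nu(Y)=\inf_{b,\vartheta}\{b+\nu(Y-xb-\vartheta)\}.
\]
These are the two Lipschitz extensions, in the manner of \citet{McShane1934}, of the map $xb+\vartheta\mapsto b$.

\begin{definition}[Calibrated seminorm]\label{def:cal}
Let $\mathcal O_\nu=\{tx+\delta+w:\ t\in\R,\ \delta\in\Theta^{(2)},\ \nu(w)<|t|\}$. The seminorm $\nu$ is \emph{calibrated} if, for every $e\in\R^n$, at most $\alpha2^G$ sign patterns $s$ satisfy $s\circ e\in\mathcal O_\nu$.
\end{definition}

\begin{proposition}[Finite-sample exactness]\label{prop:exact}
If $0\notin\mathcal O_\nu$, then $I_\nu$ is nonempty and lies inside $\beta\pm\nu(\varepsilon)$. If $\nu$ is calibrated, then $0\notin\mathcal O_\nu$ and $I_\nu$ is exact.
\end{proposition}

Coverage holds simultaneously over all fits. A local optimum of a nonconvex fitting problem therefore gives a valid interval, though possibly a longer one.

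\begin{theorem}[Residual seminorms are near-optimal]\label{thm:complete}
Let $I$ be an exact interval with $R(I)<\infty$ and $I(cY)=cI(Y)$ for all $c\ne0$. Then some calibrated seminorm satisfies $R(I_\nu)\le\sqrt2\,R(I)$.
\end{theorem}

\subsection{The price of exactness}

Let $k$ be the largest integer with $2^{1-k}>\alpha$, so that $2^{-k}\le\alpha$. At the $5\%$ level, $k=5$.

\begin{theorem}[Exact inference and estimation after deletion]\label{thm:price}
For every design, cone and block structure,
\[
R^*(\Theta)\ \ge\ M_k(\Theta)/(2\sqrt2).
\]
Conversely, residual-seminorm intervals attain each of the following bounds.
\begin{enumerate}[label=(\alph*)]
\item For every cone, $R^*(\Theta)\le G\cdot G!\,\sqrt{G+2}\;M_k(\Theta^{(G)})$.
\item For every local cone, whatever the number of blocks,
\[
R^*(\Theta)\le(k+1)\sqrt{2+\log_2(k+1)}\;M_k(\Theta^{(2k+2)}).
\]
\item For every cone, $R^*(\Theta)\le\sqrt{G+2}\;M_{k'}(\Theta^{(2)})$, where $k'=\lceil\sqrt{2G\log(2/\alpha)}\,\rceil$.
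\end{enumerate}
\end{theorem}

The number of deleted blocks in (a) and (b) is exactly that of the lower bound. The two sides have the same order when $G$ is bounded or $\Theta$ is local, provided that enlarging the rank or sparsity by a fixed multiple changes the estimation error by a bounded factor. Parts (a) and (c) do not require any block, or any family of disjoint subsamples, to identify $\beta$ separately. Part (c) trades more deletions for a smaller constant and a smaller sumset.

\begin{remark}[A narrower benchmark]\label{rem:narrow}
For bounded $G$, a similar lower bound holds without asymmetric errors or a nuisance that depends on them. Require coverage only for fixed $\theta$ and independent symmetric blocks, and impose \eqref{eq:risk} only at $\theta=0$ for errors satisfying Assumption~\ref{ass:sym}. The radius is still at least $2^{-G}/\rho_{-(k-1)}(\Theta)$.
\end{remark}

\section{Interactive fixed effects and trimmed eigenvalues}\label{sec:ife}

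Now let the data be $N\times T$ matrices,
\begin{equation}\label{eq:ife}
Y=X\beta+L+E,\qquad \rank L\le r,
\end{equation}
where $r\ge1$ is a known upper bound. Additive unit and time effects count as two factors. Write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and $\langle A,B\rangle=\tr(A'B)$. With $d_1(X)\ge d_2(X)\ge\cdots$ the singular values, padded by zeros, define
\[
\tau_p(X)=\max_{l\ge p}\sqrt l\,d_l(X).
\]

Take a set $J$ of units whose submatrix has $\tau_{5r}(X_J)>0$, and let $l\ge5r$ attain this maximum. Let $UDV'$ be the rank-$l$ truncated singular value decomposition of $X_J$. Form the symmetric $l\times l$ matrix
\[
H_J(Y)=\tfrac12\big(D^{-1}U'Y_JV+V'Y_J'UD^{-1}\big),
\]
so that $H_J(X)$ is the identity. If $\lambda_1\ge\dots\ge\lambda_l$ are the eigenvalues of $H_J(Y)$, put
\begin{equation}\label{eq:trim}
\ell_J=\frac1{l-4r}\sum_{i=3r+1}^{l-r}\lambda_i,\qquad
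u_J=\frac1{l-4r}\sum_{i=r+1}^{l-3r}\lambda_i .
\end{equation}
The slope shifts every eigenvalue by $\beta$. The factors, however strong, move each eigenvalue by at most $r$ places in the ordering. As a result $[\ell_J,u_J]$ always contains $\beta$ plus an odd function of $E_J$. That odd function replaces the contrast score of the linear theory.

\begin{theorem}[Trimmed-eigenvalue interval]\label{thm:eigen}
Let $J_1,\dots,J_C$ be disjoint sets of units with $\tau_{5r}(X_{J_c})>0$, and let $I=[\min_c\ell_{J_c},\max_cu_{J_c}]$. Let $L$ be any random matrix of rank at most $r$.
\begin{enumerate}[label=(\alph*)]
\item If the joint law of $E_{J_1},\dots,E_{J_C}$ is invariant under separate sign changes, then $\Pp(\beta\in I)\ge1-2^{1-C}$.
\item If $\|E\|_\psi\le\sigma$, then for a universal constant $c_0$,
\[
\E\sup_{b\in I}|b-\beta|\le c_0\,\sigma r\sum_{c\le C}\frac1{\tau_{5r}(X_{J_c})}.
\]
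\item If $\tau_{5rC}(X)>0$, one greedy pass through the units produces disjoint sets with $\tau_{5r}(X_{J_c})\ge\tau_{5rC}(X)/(\sqrt2\,C)$ for all $c\le C$.
\end{enumerate}
\end{theorem}

With independent centrally symmetric unit error vectors, $C=6$ gives an exact $95\%$ interval of expected radius $O(\sigma r/\tau_{30r}(X))$. Transposing the panel allows arbitrary cross-sectional dependence instead.

\begin{example}[Parametric rate]\label{ex:rate}
Fix $r$ and let $\min(N,T)\to\infty$. If a fixed fraction of the singular values of $X$ have order $\sqrt{\max(N,T)}$, as for a regressor with i.i.d.\ idiosyncratic variation, then $\tau_{30r}(X)\gtrsim\sqrt{NT}$. Under staggered adoption with $N/T$ units starting treatment at each date,
\[
d_l(X)=\frac{\sqrt{N/T}}{2\sin\{(2l-1)\pi/(4T+2)\}}\ge\frac{\sqrt{NT}}{\pi l},
\]
so $\tau_p(X)\ge\sqrt{NT}/(\pi\sqrt p)$ for $p\le T$. In both cases the expected radius is $O(\sigma/\sqrt{NT})$, uniformly in $L$ and in $N/T$. When $\|X\|_F=O(\sqrt{NT})$ this cannot be improved, since it is the order of the standard error with i.i.d.\ Gaussian errors and $L$ observed.
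\end{example}

\section{Full efficiency under strong factors}\label{sec:eff}

Theorem~\ref{thm:eigen} loses a constant factor even when the factors are easy to estimate. To remove it, we use linear contrasts that annihilate estimated factors and compute a distribution-free bound on what they leave behind. The bound rests on a matrix version of the four-cycle: three corners of a rank-$r$ rectangle determine the fourth.

Fix an integer $m$ with $\eta:=2^{1-m}+(7/8)^m<\alpha$. Let $M(A)$ project off the columns of $A$, and let $A^+$ be the pseudoinverse. If any step below is undefined, report the whole line.

\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \emph{Pilot.} Form $m^2$ sets of units by Theorem~\ref{thm:eigen}(c) and keep the $m$ smallest. They contain at most $N/m$ units, which are not used again. Let $I_0$ be their trimmed-eigenvalue interval and $\tb$ its midpoint.

\item \emph{Split.} Independently assign every other unit to one of the strips $0,\dots,m$, with probability $m^{-2}$ each, and otherwise uniformly to one of the sets $J_1,\dots,J_m$. The union of these sets is strip $*$. Assign periods to strips $0,\dots,m$ with probability $m^{-2}$ each, and otherwise to strip $*$. Subscripts denote strips. Thus $Y_{*l}$ is the tile in unit strip $*$ and period strip $l$.

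\item \emph{Contrasts.} Let $Z=Y-X\tb$, and let $\widehat U\widehat D\widehat V'$ be the rank-$r$ truncated singular value decomposition of $Z_{00}$. Put
\[
\widehat\Lambda=Z_{\cdot0}\widehat V\widehat D^{-1},\qquad
\widehat F=Z_{0\cdot}'\widehat U,\qquad
A_j=M(\widehat\Lambda_{J_j})\,X_{J_j*}\,M(\widehat F_*).
\]
Pad $A_j$ with zero rows to the size of $Y_{**}$.

\item \emph{Bias bound.} For $1\le l\le m$ let $D_l=\widehat\Lambda_l^+$ and $B_l=(\widehat F_l')^+$, and set
\[
P_l=(Y-Xb)_{*l}B_l,\qquad Q_l=D_l(Y-Xb)_{l*},\qquad S_l=D_l(Y-Xb)_{ll}B_l .
\]
Reading a ratio with zero denominator as $\infty$, define
\[
\Delta_l(b)=\frac{\sum_j\|Q_lA_j'P_l\|_*}{(1-\|S_l-I_r\|)_+},\qquad
\widehat\Delta=\sup_{b\in I_0}\max_l\Delta_l(b).
\]

\item \emph{Sign flips.} For every $\mathcal J\subseteq\{1,\dots,m\}$ let
\[
\beta^\pm_{\mathcal J}=\frac{\sum_{j\in\mathcal J}\langle A_j,Y_{**}\rangle\pm\widehat\Delta}{\sum_{j\in\mathcal J}\|A_j\|_F^2},
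\]
read as $\pm\infty$ if the denominator vanishes. With $h=\lfloor2^{m-1}(\alpha-\eta)\rfloor+1$, the interval $\widehat I$ runs from the $h$th smallest $\beta^-_{\mathcal J}$ to the $h$th largest $\beta^+_{\mathcal J}$.
\end{enumerate}

Step 3 is a version of the tall--wide estimator of \citet{BaiNg2021}. Step 5 is Hartigan's subsample form of the sign-flip interval, widened by the bias bound. The next assumption is needed only for efficiency.

\begin{assumption}[Strong factors]\label{ass:strong}
The number $r$ is fixed, $n_*:=\min(N,T)\to\infty$, and $m=\lceil\log n_*\rceil$.
\begin{enumerate}[label=(\roman*)]
\item $L=\Lambda F'$ is nonrandom, with $r$ columns in each factor. The entries of $X$, $\Lambda$ and $F$ are uniformly bounded. The eigenvalues of $\Lambda'\Lambda/N$ and $F'F/T$ are bounded away from zero.
\item The $E_{it}$ are independent and centered, with bounded subgaussian norms and variances bounded away from zero.
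\item With $\tX=M(\Lambda)XM(F)$ and $V_n=\|\tX\|_F^2$, the ratio $V_n/(NT)$ is bounded away from zero. Also $\tau_{5rm^2}(X)\ge n_*^{-1/5}\sqrt{NT}$.
\end{enumerate}
\end{assumption}

The condition on $\tau$ holds in both designs of Example~\ref{ex:rate}.

\begin{theorem}[Exactness with Pitman efficiency one]\label{thm:eff}
\emph{(a)} If the $E_{it}$ are independent and symmetric about zero, then $\Pp(\beta\in\widehat I)\ge1-\alpha$ for all $N$, $T$, $X$, and every fixed $L$ of rank at most $r$.

\emph{(b)} Under Assumption~\ref{ass:strong}, with $\varsigma^2=\Var\langle\tX,E\rangle$, the endpoints of $\widehat I$ are
\[
\beta+\frac{\langle\tX,E\rangle}{V_n}\pm z_{1-\alpha/2}\frac{\varsigma}{V_n}+o_p\big((NT)^{-1/2}\big).
\]
\end{theorem}

The expansion has no incidental-parameter bias and places no restriction on $N/T$. It does not use symmetry, so under strong factors the interval is also asymptotically valid for asymmetric errors.

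\begin{remark}[Optimality]\label{rem:opt}
Write $X-\tX=\Lambda\Xi_1'+\Xi_2F'$, where $\Xi_1$ and $\Xi_2$ have bounded entries. The parameters $(\beta,L)$ and $(\beta-t,(\Lambda+t\Xi_2)(F+t\Xi_1)')$ give means that differ by $t\tX-t^2\Xi_2\Xi_1'$. For $0<t=O((NT)^{-1/2})$ the last term has vanishing Frobenius norm. With i.i.d.\ $N(0,\sigma^2)$ errors, the Neyman--Pearson lemma therefore bounds the power of any valid level-$\alpha/2$ test of the value $\beta-t$ by $\Phi(t\sqrt{V_n}/\sigma-z_{1-\alpha/2})+o(1)$. The lower endpoint of $\widehat I$ attains this bound, and the upper endpoint attains its mirror image.
\end{remark}

\begin{remark}[Both guarantees at once]
With weak factors $\widehat I$ remains valid but may be long. For any $\alpha'\in(0,\alpha)$, intersect $\widehat I$ at level $\alpha-\alpha'$ with a trimmed-eigenvalue interval at level $\alpha'$. The result is exact and has the rate of Example~\ref{ex:rate} uniformly in $L$. Under strong factors its length exceeds the oracle length by a factor of at most $z_{1-(\alpha-\alpha')/2}/z_{1-\alpha/2}+o_p(1)$.
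\end{remark}

\section{Discussion}\label{sec:disc}

\paragraph{Summary.} Exact inference under symmetry does not depend on annihilating the nuisance. A seminorm of the residual supplies a valid margin of error for any nuisance cone, and that margin can be made nearly optimal. Under interactive fixed effects, exactness costs nothing in rate for the designs of Example~\ref{ex:rate}. With independent errors and strong factors it costs nothing in first-order efficiency.

\paragraph{Relation to existing methods.} The finite-sample regression tests of \citet{LeiBickel2021}, \citet{Guan2024}, \citet{WenWangWang2025}, \citet{SBC2025} and \citet{Pouliot2026} treat a known linear nuisance space. The few-cluster methods of \citet{IM2010} and \citet{CRS2017} are asymptotic. They need cluster-level estimators with negligible bias, which weak factors can rule out.

For interactive effects, \citet{Bai2009} and \citet{MoonWeidner2015} assume strong factors, and \citet{ChenFreeman2026} allow weak but detectable ones. \citet{AWZ2025} give bias-aware intervals that are asymptotically valid for all strengths and have the parametric rate when $N$ and $T$ are comparable. The idea of widening by a bias bound in Section~\ref{sec:eff} follows theirs. \citet{Freeman2026} observes that such intervals lose local power at the $\sqrt{NT}$ scale when $N$ and $T$ grow at different rates. \citet{Zhu2019} obtains the $\sqrt{NT}$ rate for all strengths with i.i.d.\ Gaussian errors. He also shows that uncertainty about the number of factors costs efficiency, which is why Theorem~\ref{thm:eff}(b) takes all $r$ factors to be strong. None of these interactive-effects procedures is distribution-free in finite samples.

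\paragraph{Open problems.} For a nonlocal cone with many blocks, Theorem~\ref{thm:complete} identifies the form of a near-optimal interval, but the bounds of Theorem~\ref{thm:price} need not match. The general seminorm comes from a minimax theorem and may be hard to compute. The explicit panel intervals cover one regressor, and further covariates are handled only by the general theory. Finally, the interval of Section~\ref{sec:eff} needs $m\ge23$ at the $5\%$ level and is likely to require very large panels. We report no simulations, and a less wasteful bias bound would be useful.

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:dual} (Duality)}

Let $\mu$ range over probability measures on the unit ball of vectors supported on $J$. Let $\pi$ range over finitely supported probability measures on $\mathcal S$. Put
\[
f(\mu,\pi)=\iint\exp\{(u'v)^2/\rho^2\}\,d\mu(u)\,d\pi(v).
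\]
For every $\pi$ we have $\max_\mu f(\mu,\pi)\ge2$, since otherwise, by continuity, $\pi$ would have subgaussian norm below $\rho$. The function $f$ is affine in each argument and continuous in $\mu$, which ranges over a weakly compact convex set. Under these conditions $\max_\mu\inf_\pi f=\inf_\pi\max_\mu f$ \citep{Fan1953}. Hence one $\mu$ satisfies $\int\exp\{(u'v)^2/\rho^2\}d\mu(u)\ge2$ for all $v\in\mathcal S$. Define the Orlicz seminorm
\[
\nu(v)=\inf\Big\{t>0:\int\exp\{(u'v)^2/t^2\}\,d\mu(u)\le2\Big\}.
\]
For $v\in\mathcal S$ the integral exceeds $2$ when $t<\rho$, so $\nu(v)\ge\rho$.

Suppose $\|\varepsilon\|_\psi\le1$, and let $\mathcal Z=\int\exp\{(u'\varepsilon)^2\}d\mu(u)$. Then $\mathcal Z\ge1$ and $\E\mathcal Z\le2$. For $t\ge1$, Jensen's inequality gives $\int\exp\{(u'\varepsilon)^2/t^2\}d\mu\le\mathcal Z^{1/t^2}$. Thus $\nu(\varepsilon)^2\le1+\log_2\mathcal Z$. For $p$ seminorms, $\max_i\nu_i(\varepsilon)^2\le1+\log_2\sum_i\mathcal Z_i$, whose mean is at most $1+\log_2(2p)$. \qed

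\subsection{Proof of Proposition~\ref{prop:exact} (Finite-sample exactness)}

If $\ell_\nu>u_\nu$, two fits with residuals $w$ and $w'$ satisfy $b-b'>\nu(w)+\nu(w')$. Then $0=(b-b')x+(\vartheta-\vartheta')+(w-w')\in\mathcal O_\nu$. So $0\notin\mathcal O_\nu$ implies $\ell_\nu\le u_\nu$. The fit $(\beta,\theta)$ gives $\ell_\nu\ge\beta-\nu(\varepsilon)$ and $u_\nu\le\beta+\nu(\varepsilon)$. Both endpoints are Lipschitz in $Y$, hence measurable.

Let $\nu$ be calibrated. Taking $e=0$ shows $0\notin\mathcal O_\nu$. If $\beta\notin I_\nu$, some fit has $|b-\beta|>\nu(w)$. Then $\varepsilon=(b-\beta)x+(\vartheta-\theta)+w$ lies in the open set $\mathcal O_\nu$. By Assumption~\ref{ass:sym},
\[
\Pp(\varepsilon\in\mathcal O_\nu)=2^{-G}\,\E\,\#\{s:s\circ\varepsilon\in\mathcal O_\nu\}\le\alpha.
\]
This proves exactness. \qed

\subsection{Proof of Proposition~\ref{prop:est} (Minimax estimation)}

Fix $J$ and let $\rho=\rho_J(\Theta^{(2)})$. Let $W=(x+\theta_1-\theta_2)_J$ take finitely many values. The triples $(\beta,\theta,\varepsilon)=(1,\theta_1,-W/2)$ and $(0,\theta_2,W/2)$ produce the same $Y_J$. The two expected errors of any estimator sum to at least one, so $1\le R\,\|W\|_\psi$. Hence $R\ge1/\rho$.

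Conversely, if $\rho>0$, take $\nu$ from Lemma~\ref{lem:dual} for $\mathcal S=(x+\Theta^{(2)})_J$. If $0=tx+\delta+w$ with $t\ne0$, then $(-w/t)_J\in\mathcal S$, so $\nu(w)/\rho\ge|t|$. Thus $0\notin\mathcal O_{\nu/\rho}$. By Proposition~\ref{prop:exact}, the estimator $\ell_{\nu/\rho}$ has error at most $\nu(\varepsilon)/\rho$. It uses only $Y_J$, and $R\le\sqrt2/\rho$. Maximize over $J$. \qed

\subsection{Proof of Theorem~\ref{thm:complete} (Residual seminorms are near-optimal)}

Let $R=R(I)$ and
\[
\mathcal S=\{v:\ 0\in I(x+\vartheta+v)\text{ for some }\vartheta\in\Theta\}.
\]
Exactness with zero errors gives $0\in I(0)$, so $-x\in\mathcal S$. Let $W$ take finitely many values in $\mathcal S$, and choose a witness $\vartheta(W)$ for each. Under $(\beta,\theta,\varepsilon)=(1,\vartheta(W),W)$ the interval always contains $0$, so $1\le R\|W\|_\psi$. Hence $R>0$ and $\rho(\mathcal S)\ge1/R$. Multiplying the seminorm of Lemma~\ref{lem:dual} by $R$ gives a seminorm $\nu$ with $\nu\ge1$ on $\mathcal S$ and $\E\nu(\varepsilon)\le\sqrt2R\|\varepsilon\|_\psi$. By Proposition~\ref{prop:exact}, it remains to show that $\nu$ is calibrated.

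Let $v=tx+\vartheta'-\vartheta+w\in\mathcal O_\nu$. Since $\nu(w/t)<1$, we have $w/t\notin\mathcal S$, so $0\notin I(x+\vartheta'/t+w/t)$. Equivariance gives $0\notin I(\vartheta+v)$. Now fix $e$, and take $\beta=0$ and $\varepsilon=s\circ e$ with uniform signs. Let $\theta$ be the corresponding $\vartheta$ when $\varepsilon\in\mathcal O_\nu$, and zero otherwise. Assumption~\ref{ass:sym} holds, and $I$ fails to cover whenever $s\circ e\in\mathcal O_\nu$. This event therefore has probability at most $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:price} and Remark~\ref{rem:narrow} (The price of exactness)}

\emph{Lower bound.} Let $K$ be a set of at most $k$ blocks and $J$ its complement. Let $(\theta_1,\theta_2)$ take finitely many values, and put
\[
v=x+\theta_1-\theta_2,\qquad W=v_J,\qquad y=x+\theta_1-W=\theta_2+v_K.
\]
Fix one value of $(\theta_1,\theta_2)$. Consider $\beta=0$ and errors $s\circ v_K$ with uniform signs. Let the nuisance be $\theta_2$ if all signs on $K$ are positive and $-\theta_2$ otherwise. Then $Y\in\{y,-y\}$ with probability at least $2^{1-k}>\alpha$. So an exact interval has $0\in I(y)$ or $0\in I(-y)$.

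But $y$ is the outcome under $(1,\theta_1,-W)$, and $-y$ is the outcome under $(-1,-\theta_1,W)$. The two expectations in \eqref{eq:risk} thus sum to at least one, and $1\le2R(I)\|W\|_\psi$. Hence $R(I)\ge1/\{2\rho_{-k}(\Theta^{(2)})\}$, and Proposition~\ref{prop:est} applies.

For Remark~\ref{rem:narrow}, take $|K|\le k-1$ and $\theta_2=0$. The point $x-W=-\theta_1+v_K$ has probability at least $2^{1-k}>\alpha$ under $\beta=0$, fixed nuisance $-\theta_1$, and errors $s\circ v_K$. Its interval therefore contains $0$. Now take $\beta=1$, $\theta=0$, and $\varepsilon=s\circ W$ with uniform signs independent of $W$. These errors satisfy Assumption~\ref{ass:sym}, have subgaussian norm at most $\|W\|_\psi$, and equal $-W$ with probability at least $2^{-G}$. The stated bound follows.

\emph{A common construction.} Suppose $\rho=\rho_{-j}(\Theta^{(q)})>0$. Apply Lemma~\ref{lem:dual} to $(x+\Theta^{(q)})_J$ for each $J$ omitting at most $j$ blocks. Let $\nu_0$ be the maximum of the resulting seminorms, divided by $\rho$. Then $\E\nu_0(\varepsilon)\le\sqrt{G+2}\,\|\varepsilon\|_\psi/\rho$. Moreover, for $\delta\in\Theta^{(q)}$,
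\begin{equation}\label{eq:star}
tx+\delta+w\text{ is supported on at most $j$ blocks}\quad\Longrightarrow\quad|t|\le\nu_0(w),
\end{equation}
because for $t\ne0$ the vector $-w/t$ agrees with $x+\delta/t$ on the remaining blocks. In each part below we may assume that the right side of the bound is finite. Proposition~\ref{prop:est} then makes the relevant $\rho$ positive and bounds $1/\rho$ by the stated estimation error. By Proposition~\ref{prop:exact}, only calibration has to be checked.

\emph{(a)} Take $j=k$, $q=2G$ and $\nu=G\cdot G!\,\nu_0$. Suppose that $\mathcal A=\{s:s\circ e\in\mathcal O_\nu\}$ has more than $\alpha2^G\ge2^{G-k}$ elements. For $s\in\mathcal A$ write
\[
s\circ e=t_sx+\delta_s+w_s,\qquad\nu(w_s)<|t_s|.
\]
Let $z_1,\dots,z_p$ be the reduced echelon basis of the span of $\mathcal A$. A vector in the span is determined by its $p$ pivot coordinates. Hence $|\mathcal A|\le2^p$, an observation of \citet{Odlyzko1988}, and $p\ge G-k+1$. Each $z_i$ therefore has at most $G-p+1\le k$ nonzero coordinates.

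Choose $s^1\in\mathcal A$ maximizing $|t_s|$, and call this maximum $\bar t$. Extend it to a basis $s^1,\dots,s^p\in\mathcal A$. Let $f$ be the linear functional on the span with $f(s^i)=t_{s^i}$. Since $s^1=\sum_i\pm z_i$, some $z\in\{z_1,\dots,z_p\}$ has $|f(z)|\ge\bar t/G$. Write $z=\sum_ic_is^i$. On the pivot coordinates this identifies $c$ as a row of the inverse of a $p\times p$ sign matrix, so Cramer's rule gives $\sum_i|c_i|\le p!\le G!$. Now
\[
z\circ e=f(z)\,x+\sum_ic_i\delta_{s^i}+\sum_ic_iw_{s^i}
\]
is supported on at most $k$ blocks. Its middle term lies in $\Theta^{(2G)}$, and $\nu_0(\sum_ic_iw_{s^i})<\bar t/G\le|f(z)|$. This contradicts \eqref{eq:star}.

\emph{(b)} Let $\gamma=\rho_{-k}(\Theta^{(4k+4)})/(k+1)$. Go through the blocks in order, closing the current group $J$ as soon as $\rho_J(\Theta^{(4)})\ge\gamma$. Suppose at most $k$ groups close, and delete the last block of each. The remaining blocks form at most $k+1$ pieces $J_i$. Each piece carries a finitely valued $W_i=(x+\delta_i)_{J_i}$ with $\delta_i\in\Theta^{(4)}$ and $\|W_i\|_\psi<\gamma$. By locality, $\sum_i(\delta_i)_{J_i}\in\Theta^{(4k+4)}$. Since $\|\sum_iW_i\|_\psi<(k+1)\gamma$, this contradicts the definition of $\gamma$.

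So there are $k+1$ disjoint groups with $\rho_J(\Theta^{(4)})\ge\gamma$. Let $\nu$ be the maximum of their seminorms from Lemma~\ref{lem:dual}, divided by $\gamma$. Then $\E\nu(\varepsilon)\le\sqrt{2+\log_2(k+1)}\,\|\varepsilon\|_\psi/\gamma$.

Suppose that $s\circ e$ and $s'\circ e$ lie in $\mathcal O_\nu$ with coefficients $t,t'$ of the same sign, and that $s'=-s$ on one group. On that group $(t+t')x+(\delta+\delta')+(w+w')=0$. This forces $|t+t'|\le\nu(w+w')<|t|+|t'|$, which is impossible. Consider the subgroup generated by flipping whole groups, which has order $2^{k+1}$. Each of its cosets contains at most one pattern with $s\circ e\in\mathcal O_\nu$ for each sign of $t$. The fraction of such patterns is thus at most $2^{-k}\le\alpha$.

\emph{(c)} Take $j=k'$, $q=4$ and $\nu=\nu_0$. Positivity of $\rho$ implies $k'<G$. Let $\mathcal A_+$ be the set of patterns for which $s\circ e\in\mathcal O_\nu$ with $t>0$. If two of them agreed on at most $k'$ blocks, $(s+s')\circ e$ would violate \eqref{eq:star}. So $\mathcal A_+$ has Hamming diameter at most $G-k'-1\le2d$, where $d=\lfloor(G-k')/2\rfloor$. A subset of $\{\pm1\}^G$ of diameter at most $2d<G$ has at most $\sum_{i\le d}\binom Gi$ elements \citep{Kleitman1966}. By Hoeffding's inequality this is at most $2^Ge^{-k'^2/(2G)}\le\alpha2^{G-1}$. The same bound holds for $t<0$. \qed

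\subsection{Proof of Theorem~\ref{thm:eigen} (Trimmed-eigenvalue interval)}

Fix a set $J$ and write $H=H_J$. For a symmetric $l\times l$ matrix and $0\le a\le4r$, let $\mu_a$ be the mean of its eigenvalues with indices $a+1,\dots,a+l-4r$. The quadratic form of $H(L)$ vanishes on the kernel of $L_JV$, which has codimension at most $r$. So $H(Y)$ and $\beta I_l+H(E)$ agree as quadratic forms on that kernel. By the Courant--Fischer formula, the $(i+r)$th eigenvalue of either matrix is at most the $i$th eigenvalue of the other. Since $\ell_J=\mu_{3r}(H(Y))$ and $u_J=\mu_r(H(Y))$,
\begin{equation}\label{eq:chain}
\beta+\mu_{4r}(H(E))\le\ell_J\le\beta+\mu_{2r}(H(E))\le u_J\le\beta+\mu_0(H(E)).
\end{equation}

\emph{(a)} The statistic $\mu_{2r}(H(E))$ trims equally at both ends, so it is an odd function of $E_J$. By \eqref{eq:chain}, noncoverage requires these $C$ statistics to be all positive or all negative. Sign invariance bounds the probability of each event by $2^{-C}$.

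\emph{(b)} Write $d_l=d_l(X_J)$. We have $\tr H(E)=\langle UD^{-1}V',E_J\rangle$ and $\|UD^{-1}V'\|_F\le\sqrt l/d_l$. For a unit vector $z$, $z'H(E)z$ is a linear functional of $E_J$ of norm at most $1/d_l$. The norm $\|H(E)\|$ is at most twice the maximum of $|z'H(E)z|$ over a $1/4$-net with at most $9^l$ points. Hence $\E|\tr H(E)|$ and $\E\|H(E)\|$ are both $O(\sigma\sqrt l/d_l)$. For every $a$,
\[
|\mu_a(H(E))|\le\frac{|\tr H(E)|+4r\|H(E)\|}{l-4r}.
\]
Because $l-4r\ge l/5$, the right side has mean $O(\sigma r/(\sqrt l\,d_l))$. Use \eqref{eq:chain} and sum over the sets.

\emph{(c)} Let $\gamma=\tau_{5rC}(X)/(\sqrt2C)$. Add units in order, closing a set as soon as $\tau_{5r}(X_J)\ge\gamma$. Suppose fewer than $C$ sets close, and remove the last unit of each. At most $C$ pieces remain. For every $l\ge5r$, each piece is at operator distance less than $\gamma/\sqrt l$ from a matrix of rank at most $l-1$. Stacking the pieces and restoring the removed units gives an approximation to $X$ of rank at most $C(l-1)+C-1$. Therefore $d_{Cl}(X)<\gamma\sqrt{C/l}$.

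For $l'\ge5rC$ take $l=\lfloor l'/C\rfloor$, so that $Cl\le l'\le2Cl$. Then $\sqrt{l'}\,d_{l'}(X)<\sqrt2C\gamma=\tau_{5rC}(X)$. This holds for all such $l'$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:eff}(a) (Exactness)}

Condition on the split, the pilot units, and both strips numbered $0$. This fixes all $A_j$, $B_l$ and $D_l$. The errors in the tiles $**$ and $*l$, $l*$, $ll$ for $1\le l\le m$ remain independent and symmetric. Put $\Delta=\sum_j|\langle A_j,L_{**}\rangle|$.

Fix $l$ and evaluate $P_l,Q_l,S_l$ at $b=\beta$. They equal
\[
P^0=L_{*l}B_l,\qquad Q^0=D_lL_{l*},\qquad S^0=D_lL_{ll}B_l
\]
plus three independent symmetric matrices. For a seminorm $\nu$, a fixed $a$ and a symmetric $W$, the inequality $2\nu(a)\le\nu(a+W)+\nu(a-W)$ gives $\Pp\{\nu(a+W)\ge\nu(a)\}\ge1/2$. The function $\Psi(Q,P)=\sum_j\|QA_j'P\|_*$ is a seminorm in each argument. Apply this fact successively to $P_l$, $Q_l$ and $S_l$. With probability at least $1/8$,
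\[
\Psi(Q^0,P^0)\le\Psi(Q^0,P_l)\le\Psi(Q_l,P_l)\quad\text{and}\quad\|S^0-I_r\|\le\|S_l-I_r\|.
\]
On this event, either $\Delta_l(\beta)=\infty$, or $S^0$ is invertible with $\|(S^0)^{-1}\|\le(1-\|S_l-I_r\|)^{-1}$. In the second case write $L=\Lambda F'$ with $r$ columns in each factor. Both factors of $S^0=(D_l\Lambda_l)(F_l'B_l)$ are invertible, so
\[
L_{**}=P^0(S^0)^{-1}Q^0,\qquad \langle A_j,L_{**}\rangle=\tr\{(S^0)^{-1}Q^0A_j'P^0\}.
\]
Thus $\Delta\le\Delta_l(\beta)$ in either case. These events are independent across $l$, so $\Delta>\max_l\Delta_l(\beta)$ has probability at most $(7/8)^m$. Unconditionally, $\Pp(\beta\notin I_0)\le2^{1-m}$. Hence $\Pp(\Delta>\widehat\Delta)\le\eta$.

Let $W_j=\langle A_j,E_{**}\rangle$. These scores are conditionally independent and symmetric, and $\langle A_j,X_{**}\rangle=\|A_j\|_F^2$. If $\Delta\le\widehat\Delta$, every $\mathcal J$ with $\sum_{\mathcal J}W_j\le0$ has $\beta^-_{\mathcal J}\le\beta$. If in addition the lower endpoint exceeds $\beta$, there are at most $h-1$ such sets. Their number divided by $2^m$ is the sign-flip $p$-value
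\[
2^{-m}\,\#\Big\{s:\sum_js_jW_j\ge\sum_jW_j\Big\}.
\]
This $p$-value is at most $(h-1)/2^m$ with probability at most $(h-1)/2^m\le(\alpha-\eta)/2$. The upper endpoint is treated in the same way, and the three failure probabilities sum to at most $\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:eff}(b) (Efficiency)}

Put $\omega=\sqrt{NT}$. Write $a\preceq a'$ if $a=O_p(m^ca')$ for some constant $c$, uniformly over $j,l\le m$ and $b\in I_0$. Markov's inequality and a union bound supply the uniformity over $j$ and $l$.

\emph{Step 1: the split and the pilot.} The pilot removes at most $N/m$ bounded rows of $\Lambda$. By Chebyshev's inequality, with probability tending to one, every unit set with assignment probability $\pi$ has at most $2\pi N$ members, and its loadings have Gram matrix at least $c\pi NI_r$ for a constant $c>0$. The same holds for the period strips and $F$. Outside the strips $*$ there are $O_p(N/m)$ units and $O_p(T/m)$ periods.

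Assumption~\ref{ass:strong}(ii) gives $\|E\|_\psi=O(1)$ and $\|E\|=O_p(\sqrt N+\sqrt T)$. By Theorem~\ref{thm:eigen}(b)--(c) and $\|X\|_F=O(\omega)$, we have $\|(\beta-b)X\|\preceq n_*^{1/5}$. So $E^b:=E+(\beta-b)X$ satisfies $\|E^b\|\preceq\omega n_*^{-1/2}$.

\emph{Step 2: the estimated factors.} Weyl's inequality gives $\|\widehat D^{-1}\|\preceq1/\omega$. Let $\Gamma_1=F_0'\widehat V\widehat D^{-1}$ and $\Gamma_2=\Lambda_0'\widehat U$, so that $\|\Gamma_1\|\preceq N^{-1/2}$ and $\|\Gamma_2\|\preceq N^{1/2}$. From $\widehat D=\widehat U'(\Lambda_0F_0'+E^{\tb}_{00})\widehat V$ we obtain
\begin{equation}\label{eq:gamma}
\|\Gamma_2'\Gamma_1-I_r\|\preceq n_*^{-1/2},\qquad\text{and hence}\qquad
\|\Gamma_1^{-1}\|\preceq N^{1/2},\quad\|\Gamma_2^{-1}\|\preceq N^{-1/2}.
\end{equation}
Define $\bar\Lambda=\widehat\Lambda\Gamma_1^{-1}=\Lambda+\xi$ and $\bar F=\widehat F\Gamma_2^{-1}=F+\zeta$. Then
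\[
\xi=E^{\tb}_{\cdot0}B_0,\quad B_0=\widehat V\widehat D^{-1}\Gamma_1^{-1},\qquad
\zeta'=D_0E^{\tb}_{0\cdot},\quad D_0=(\Gamma_2')^{-1}\widehat U'.
\]
Here $\|B_0\|\preceq T^{-1/2}$ and $\|D_0\|\preceq N^{-1/2}$. Given the split, both matrices depend only on the pilot and tile $00$. Outside the pilot and the strips $0$, conditional second moments therefore give $\|\xi\|\preceq\sqrt{N/T}$ and $\|\zeta\|\preceq\sqrt{T/N}$.

Put $\bar D_l=\bar\Lambda_l^+=\Gamma_1D_l$ and $\bar B_l=(\bar F_l')^+=B_l\Gamma_2'$. By Step 1,
\[
\|\bar D_l\|\preceq N^{-1/2},\qquad\|\bar B_l\|\preceq T^{-1/2},\qquad
\|\bar D_l\Lambda_l-I_r\|+\|F_l'\bar B_l-I_r\|\preceq n_*^{-1/2}.
\]
Since $S_l=\Gamma_1^{-1}\bar D_l(\Lambda_lF_l'+E^b_{ll})\bar B_l(\Gamma_2')^{-1}$, \eqref{eq:gamma} yields $\|S_l-I_r\|\preceq n_*^{-1/2}$. The bounds on $\xi$ and $\zeta$ also show that the estimated projections differ from $M(\Lambda_{J_j})$ and $M(F_*)$ by $\preceq n_*^{-1/2}$ in operator norm. With $A_j^0=M(\Lambda_{J_j})X_{J_j*}M(F_*)$, it follows that
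\begin{equation}\label{eq:A}
\|A_j-A_j^0\|_F\preceq\omega n_*^{-1/2}.
\end{equation}

\emph{Step 3: the bias bound is negligible.} By construction, $A_j'\Lambda_*=-A_j'\xi_*$ and $F_*'A_j'=-\zeta_*'A_j'$. Hence $Q_lA_j'P_l=\Gamma_1^{-1}\,qA_j'p\,(\Gamma_2')^{-1}$, where
\[
p=E^b_{*l}\bar B_l-E^{\tb}_{*0}B_0F_l'\bar B_l,\qquad
q=\bar D_lE^b_{l*}-\bar D_l\Lambda_lD_0E^{\tb}_{0*}.
\]
Let $p^0$ and $q^0$ be the same expressions with $E$ in place of $E^b$ and $E^{\tb}$. Then $\|p-p^0\|\preceq n_*^{1/5}T^{-1/2}$ and $\|q-q^0\|\preceq n_*^{1/5}N^{-1/2}$.

Condition on the split, the pilot, and the tiles $00$, $0l$ and $l0$. Then $p^0$ and $q^0$ are independent. The rows of $p^0$ are independent and centered, with second moments $\preceq1/T$. The columns of $q^0$ are independent and centered, with second moments $\preceq1/N$. Consequently
\[
\|p^0\|\preceq\sqrt{N/T},\qquad\|q^0\|\preceq\sqrt{T/N},\qquad
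\|q^0(A_j^0)'p^0\|\preceq\|A_j^0\|_F/\omega\preceq1.
\]
Together with \eqref{eq:A}, these bounds give $\|qA_j'p\|\preceq\omega n_*^{-3/10}$. By \eqref{eq:gamma} and the bound on $S_l$, $\widehat\Delta=o_p(\omega)$. Also $\langle A_j,L_{**}\rangle=\tr(\zeta_*'A_j'\xi_*)$. The same argument with $p=\xi_*$ and $q=\zeta_*'$ gives $\Delta=o_p(\omega)$.

\emph{Step 4: the contrasts retain all the variation.} The projections onto $\Lambda$ and $F$ have entries of order $1/N$ and $1/T$, so $\tX$ has bounded entries. Let $\tX_j=\tX_{J_j*}$. The local projections annihilate the restriction of $X-\tX$, so $A_j^0=M(\Lambda_{J_j})\tX_jM(F_*)$.

Because $\Lambda'\tX=0$, the mean of $\Lambda_{J_j}'\tX_{J_j\cdot}$ over the split arises only from the removal of the pilot units. Adding squared mean and variance gives
\[
\E\|\Lambda_{J_j}'\tX_{J_j\cdot}\|_F^2=O(N^2T/m^4+NT/m).
\]
Because $\tX F=0$ and $O_p(T/m)$ periods lie outside strip $*$, we have $\|\tX_{\cdot*}F_*\|_F^2=O_p(NT^2/m^2)$. The Gram bounds of Step 1 now give $\sum_j\|A_j^0-\tX_j\|_F^2=O_p(NT/m^2+mT)$. With \eqref{eq:A},
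\begin{equation}\label{eq:close}
\sum_j\|A_j-\tX_j\|_F^2=o_p(\omega^2).
\end{equation}
Bounded entries and Step 1 also give $\sum_j\|\tX_j\|_F^2=V_n+o_p(\omega^2)$ and $\max_j\|\tX_j\|_F^2=O_p(\omega^2/m)$.

\emph{Step 5: the randomization quantiles.} Let $\widetilde W_j=\langle\tX_j,E_{J_j*}\rangle$. Draw $\mathcal J$ uniformly, and put $s_j=1$ for $j\in\mathcal J$ and $s_j=-1$ otherwise. Given the split, the $A_j$ are independent of $E_{**}$. So Step 4 and Chebyshev's inequality give, jointly over the data and $\mathcal J$,
\begin{gather*}
\sum_{\mathcal J}(W_j-\widetilde W_j)=o_p(\omega),\qquad
\sum_j\widetilde W_j=\langle\tX,E\rangle+o_p(\omega),\\
\sum_{\mathcal J}\|A_j\|_F^2=V_n/2+o_p(\omega^2).
\end{gather*}
Combining these with Step 3,
\begin{equation}\label{eq:final}
\beta^\pm_{\mathcal J}=\beta+\frac{\langle\tX,E\rangle+\sum_js_j\widetilde W_j}{V_n}+o_p(1/\omega).
\end{equation}
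We have $\varsigma\asymp\omega$. Given the split, the $\widetilde W_j$ are independent and centered. Their variances sum to $\varsigma^2\{1+o_p(1)\}$, and their fourth moments sum to $O(\sum_j\|\tX_j\|_F^4)=o_p(\omega^4)$. Hence $\sum_j\widetilde W_j^2/\varsigma^2\to_p1$ and $\max_j|\widetilde W_j|/\varsigma\to_p0$.

By Lindeberg's theorem, the law of $\sum_js_j\widetilde W_j/\varsigma$ given the data converges in probability to $N(0,1)$. By Markov's inequality, the remainder in \eqref{eq:final} is also negligible given the data, in probability. The conditional quantiles therefore converge. Since $h/2^m\to\alpha/2$, the stated expansion follows. \qed

\begin{thebibliography}{99}\small
\bibitem[Armstrong et~al.(2025)]{AWZ2025} Armstrong, T.~B., M. Weidner and A. Zeleneev (2025). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.
\bibitem[Bai(2009)]{Bai2009} Bai, J. (2009). Panel data models with interactive fixed effects. \emph{Econometrica} 77.
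\bibitem[Bai and Ng(2021)]{BaiNg2021} Bai, J. and S. Ng (2021). Matrix completion, counterfactuals, and factor analysis of missing data. \emph{J. Amer. Statist. Assoc.} 116.
\bibitem[Berger and Boos(1994)]{BergerBoos1994} Berger, R.~L. and D.~D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. \emph{J. Amer. Statist. Assoc.} 89.
\bibitem[Canay et~al.(2017)]{CRS2017} Canay, I.~A., J.~P. Romano and A.~M. Shaikh (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85.
\bibitem[Chen and Freeman(2026)]{ChenFreeman2026} Chen, K. and H. Freeman (2026). Linear regression with common unobserved heterogeneity. arXiv:2610.25589.
\bibitem[Dadush et~al.(2019)]{DGLN2019} Dadush, D., S. Garg, S. Lovett and A. Nikolov (2019). Towards a constructive version of Banaszczyk's vector balancing theorem. \emph{Theory of Computing} 15.
\bibitem[Donoho(1994)]{Donoho1994} Donoho, D.~L. (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} 22.
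\bibitem[Dufour(2006)]{Dufour2006} Dufour, J.-M. (2006). Monte Carlo tests with nuisance parameters. \emph{J. Econometrics} 133.
\bibitem[Fan(1953)]{Fan1953} Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39.
\bibitem[Freeman(2026)]{Freeman2026} Freeman, H. (2026). Local asymptotic power of honest confidence intervals. arXiv:2607.10558.
\bibitem[Guan(2024)]{Guan2024} Guan, L. (2024). A conformal test of linear models via permutation-augmented regressions. \emph{Ann. Statist.} 52.
\bibitem[Halkiewicz(2026)]{Halkiewicz2026} Halkiewicz, S.~M.~S. (2026). Exact inference in fixed-effect regressions with concentrated identifying variation. arXiv:2608.04839.
\bibitem[Hartigan(1969)]{Hartigan1969} Hartigan, J.~A. (1969). Using subsample values as typical values. \emph{J. Amer. Statist. Assoc.} 64.
\bibitem[Ibragimov and M\"uller(2010)]{IM2010} Ibragimov, R. and U.~K. M\"uller (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28.
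\bibitem[Kleitman(1966)]{Kleitman1966} Kleitman, D.~J. (1966). On a combinatorial conjecture of Erd\H{o}s. \emph{J. Combin. Theory} 1.
\bibitem[Kuchibhotla et~al.(2024)]{KBW2024} Kuchibhotla, A.~K., S. Balakrishnan and L. Wasserman (2024). The HulC: confidence regions from convex hulls. \emph{J. R. Stat. Soc. B} 86.
\bibitem[Lei and Bickel(2021)]{LeiBickel2021} Lei, L. and P.~J. Bickel (2021). An assumption-free exact test for fixed-design linear models with exchangeable errors. \emph{Biometrika} 108.
\bibitem[McShane(1934)]{McShane1934} McShane, E.~J. (1934). Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40.
\bibitem[Moon and Weidner(2015)]{MoonWeidner2015} Moon, H.~R. and M. Weidner (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. \emph{Econometrica} 83.
\bibitem[Odlyzko(1988)]{Odlyzko1988} Odlyzko, A.~M. (1988). On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory A} 47.
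\bibitem[Pouliot(2026)]{Pouliot2026} Pouliot, G.~A. (2026). An exact $t$-test. As described in Halkiewicz (2026).
\bibitem[Spector et~al.(2025)]{SBC2025} Spector, A., R.~F. Barber and E. Cand\`es (2025). Mosaic inference on panel data. arXiv:2506.03599.
\bibitem[Wen et~al.(2025)]{WenWangWang2025} Wen, K., T. Wang and Y. Wang (2025). Residual permutation test for regression coefficient testing. \emph{Ann. Statist.} 53.
\bibitem[Zhu(2019)]{Zhu2019} Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.
\end{thebibliography}

\end{document}
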